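\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\R}{\mathsf{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[2]{\smallskip\noindent#1$^{\circ}$ (\emph{#2}).\quad}

\begin{document}

\title{Super-Brownian motion with extra birth\\ on a polar set: a capacity criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext{\emph{Key words and phrases.} Super-Brownian motion, singular mass creation, polar set, Bessel capacity, removable singularity, point interaction.}
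\footnotetext{\emph{AMS subject classifications.} Primary 60J68, Secondary 31C15, 35K58, 47D08.}

\begin{quote}
\textbf{Abstract}\quad Super-Brownian motion with branching index $1+\beta$ admits a source of extra birth on a compact null set $K\subset\R^d$ if and only if $K$ has positive Bessel capacity $C_{2,(2+\beta)/(1+\beta)}$. For finite variance branching the critical codimension is three. If the capacity vanishes, no choice of approximating birth and death rates helps: the population which they add is, in the limit, either zero or infinite. In the range of parameters treated by Fleischmann and Mueller, we also determine all limits of birth rates with bounded top eigenvalue, and show that their point source process is universal.
\end{quote}

{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{Motivation and background}

Super-Brownian motion describes a large cloud of independent Brownian particles which branch critically. Suppose that the particles have additional offspring at a bounded rate $V(x)$, negative values meaning death. The resulting superprocess $X[V]$ has log-Laplace equation
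\begin{equation}\label{LL}
\partial_t u=\Delta u+Vu-u^{1+\beta}.
\end{equation}
Here $0<\beta\le1$, the case $\beta=1$ is that of finite variance, and the unit of mass is chosen so that the branching rate is one. The rate $V$ can be replaced by a suitable measure on a set which Brownian motion hits, such as a point on the line \cite{EF}.

A polar set is never hit, so births on it ought to have no effect. Fleischmann and Mueller \cite{FM} showed that this is wrong for a point. They replaced $\Delta+V$ by a point interaction $\Delta^{(\alpha)}$ of \cite{AGHH} and, using its explicit heat kernel \cite{ABD}, constructed a superprocess with a source at the origin for $d=2$, and for $d=3$ if $\beta<1$. They left open whether the last restriction is needed. They also asked for the probabilistic meaning of the fine tuning by which $\Delta^{(\alpha)}$ is obtained from bounded potentials. The large scale behavior of their process was studied in \cite{FMV,GK}. For the linear problem see \cite{CKMV,FL,Na}, and for related semilinear equations \cite{BNS}. As far as we know, the literature contains no superprocess with a source on any other kind of polar set.

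The question behind these examples is: \emph{which sets can carry a source?} Two known thresholds suggest themselves. Super-Brownian motion hits a set $K$ if and only if the Bessel capacity $C_{2,1+1/\beta}(K)$ is positive \cite{Dy}. The Laplacian on the complement of $K$ has more than one self-adjoint extension if and only if $C_{2,2}(K)>0$ (see \cite{HMS}). The critical codimensions are $2+2/\beta$ and $4$. The answer turns out to be a third threshold, more restrictive than both.

\subsection{Sketch of results}

Throughout, $d\ge2$, the set $K\subset\R^d$ is non-empty, compact and Lebesgue null, and
\[
D:=\R^d\setminus K,\qquad q:=2+\beta,\qquad p:=\frac{2+\beta}{1+\beta}.
\]
Let $K_\delta$ be the closed $\delta$--neighborhood of $K$, and $\M_{\rm c}$ the set of finite measures with compact support in $D$.

A \emph{regularization} of $K$ is any sequence of bounded Borel functions $V_n$ vanishing outside $K_{\delta_n}$, where $\delta_n\to0$. Nothing is assumed about their sign, size or shape. Put $X^n:=X[V_n]$. We call the regularization
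\begin{itemize}
\item \emph{non-explosive} if the variables $\int_0^t\la X^n_s,1\ra\,\dd s$, $n\ge1$, are tight for each $t>0$ and each initial state in $\M_{\rm c}$, and \emph{explosive} otherwise;
\item \emph{trivial} if $X^n$ converges to ordinary super-Brownian motion $X[0]$, for each initial state in $\M_{\rm c}$.
\end{itemize}
Convergence of processes always means convergence of finite-dimensional distributions, with the weak topology on finite measures on $\R^d$.

One can also define a source as in \cite{FM}, by starting from a semigroup $S_t=\e^{tH}$ and solving
\begin{equation}\label{mild}
v(t)+\int_0^t S_{t-s}\big(v^{1+\beta}(s)\big)\,\dd s=S_t\varphi\quad\text{a.e.},\qquad t\ge0.
\end{equation}
(A positivity preserving operator is extended to non-negative functions by monotone limits.) Both definitions lead to the same criterion.

\begin{theorem}[\textbf{Capacity criterion}]\label{T.main}
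The following are equivalent.
\begin{itemize}
\item[\rm(a)] $C_{2,p}(K)>0$.
\item[\rm(b)] $K$ has a regularization which is non-explosive and not trivial.
\item[\rm(c)] The Laplacian on $\mathcal C_{\rm c}^\infty(D)$ has a self-adjoint extension $H\neq\Delta$ in $L^2(\R^d)$, bounded above and with positivity preserving semigroup $S$, such that \eqref{mild} has a non-negative solution for every non-negative $\varphi\in\mathcal C_{\rm c}^\infty(D)$.
\end{itemize}
If they hold, the $V_n$ in {\rm(b)} can be chosen smooth and non-negative, and such that $X^n$ converges to a Markov process with mean semigroup $S$ as in {\rm(c)} and log-Laplace equation \eqref{mild}.
\end{theorem}

The comparison of capacities with Hausdorff measures $\mathcal H^s$ \cite[Section 5.1]{AH} turns this into a geometric statement.

\begin{cor}[\textbf{Critical codimension}]
Put $c_\beta:=2+2/(1+\beta)$. If $\dim_{\rm H}K>d-c_\beta$, then $K$ carries a source. If $d\ge c_\beta$ and $\mathcal H^{d-c_\beta}(K)<\infty$, it does not.
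\end{cor}

For finite variance branching, $c_1=3$. Thus continuous super-Brownian motion in $\R^3$ can be given a source on a segment, or on any Cantor set of positive dimension and zero volume. It cannot be given one at a point, so the restriction in \cite{FM} is necessary. In every dimension, a compact submanifold of codimension two carries a source, and one of codimension three does not. A piece of Brownian path carries one in $\R^4$, but not in $\R^5$.

Here is the heuristic reason for the exponent. Near a source, solutions of the log-Laplace equation look like a potential $h$ of a measure on $K$. By symmetry, the mean density of the population looks like $h$ too. The branching term $h^{1+\beta}$, integrated against this density, gives $\int h^{2+\beta}$. Condition (a) says that some such potential belongs to $L^{2+\beta}$.

Three more precise results will be proved.
\begin{itemize}
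\item Each measure $\mu$ on $K$ with potential in $L^{2+\beta}$ gives a process $X^\mu$, and different measures give different processes (Theorem \ref{T.X}).
\item If $C_{2,p}(K)=0$, then for \emph{every} regularization the descendants of the extra births are asymptotically negligible or infinite (Theorem \ref{T.all}).
\item If $d=2$, or $d=3$ and $\beta<1$, the $X^\mu$ are the only limits of rates $V_n\ge0$ with bounded top eigenvalue. For $K=\{0\}$, every non-explosive limit of non-negative rates is a process of \cite{FM} or ordinary super-Brownian motion (Theorem \ref{T.univ}).
\end{itemize}

\subsection{Outline}

In Section \ref{S.lin} we construct the linear semigroup. No explicit kernel is available. We use instead the ground state representation, which goes back in this context to \cite{AHS}; for $h$--transforms of superprocesses see \cite{EP}. Section \ref{S.LL} treats the log-Laplace equation, and Section \ref{S.X} the process. The converse is proved in Section \ref{S.zero}. Its main step is an $L^{2+\beta}$ estimate for \eqref{LL} whose constant does not depend on $V$. Section \ref{S.univ} is about universality. For background on superprocesses we refer to \cite{Li}.

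\section{The heat equation with birth on $K$}\label{S.lin}

After recalling some known facts, we attach to each source measure a semigroup $S$ and show that it is a limit of Feynman--Kac semigroups (Proposition \ref{P.lin}).

\subsection{Preliminaries: superprocesses and capacity}\label{SS.prel}

We write $\la\cdot,\cdot\ra$ for integrals, $\|\cdot\|_s$ for the norm of $L^s(\R^d)$, and $P_t=\e^{t\Delta}$. Constants $C$ and $c>0$ may change from line to line. For bounded $V$, bounded $\varphi\ge0$ and a constant $\theta\ge0$, the process $X=X[V]$ started from $\nu$ satisfies
\begin{equation}\label{occ}
-\log\E_\nu\exp\Big(-\la X_t,\varphi\ra-\theta\int_0^t\la X_s,1\ra\,\dd s\Big)=\la\nu,u(t)\ra,
\end{equation}
where $u\ge0$ is the solution, bounded on finite time intervals, of
\begin{equation}\label{u}
\partial_tu=\Delta u+Vu-u^{1+\beta}+\theta,\qquad u(0)=\varphi.
\end{equation}
We call $(\varphi,\theta)$ the \emph{data} of $u$. Interior parabolic estimates give the following.
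\begin{itemize}
\item[(R)] Consider non-negative solutions of $\partial_tu=\Delta u-u^{1+\beta}$ in $(0,\infty)\times B$, with $B$ open. If they are locally uniformly bounded on $[0,\infty)\times B$ and their initial values are locally equicontinuous, then they are locally equicontinuous on $[0,\infty)\times B$. Their limits are classical solutions for $t>0$.
\end{itemize}

Let $G_\lambda$ be the kernel of $(\lambda-\Delta)^{-1}$. We fix $\lambda>0$ and write $G=G_\lambda$. Recall that $G\in L^s$ for $1\le s<d/(d-2)$. For such $s$, translations of $G$ are continuous in $L^s$. Hence, for measures with supports in a fixed compact set,
\begin{equation}\label{transl}
\sigma_n\to\sigma\ \text{weakly}\quad\Longrightarrow\quad G\sigma_n\to G\sigma\ \text{in }L^s.
\end{equation}

The capacity $C_{2,p}(K)$ is, up to equivalence, the infimum of $\|\chi\|^p_{W^{2,p}}$ over $\chi\in\mathcal C^\infty_{\rm c}(\R^d)$ with $\chi\ge1$ on $K$. A finite measure $\mu\ne0$ on $K$ with $G\mu\in L^q$ is called a \emph{source measure}. Note that $p$ and $q$ are conjugate. We need two facts.
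\begin{itemize}
\item[(C1)] $C_{2,p}(K)>0$ if and only if a source measure exists \cite[Theorem 2.2.7]{AH}.
\item[(C2)] If $C_{2,p}(K)=0$, there are $\chi_j\in\mathcal C_{\rm c}^\infty(\R^d)$, with supports in a fixed compact set, such that $0\le\chi_j\le1$, $\chi_j=1$ near $K$, and $\chi_j\to0$ in $W^{2,p}$ (see \cite{BP} or \cite[Section 3.3]{AH}).
\end{itemize}
A non-polar compact set carries a measure with bounded potential. So $C_{2,p}(K)=0$ implies that $K$ is polar, by (C1).

\subsection{Approximation of a source}

The following hypothesis is in force until the end of Section \ref{S.X}.

\begin{hypothesis}[\textbf{Choice of the rates}]\label{H}
Let $\mu$ be a source measure, and let $\mu_n\ge0$ be bounded functions vanishing outside $K_{\delta_n}$, where $\delta_n\to0$. Put
\[
k:=G\mu,\quad k_n:=G\mu_n,\quad h:=1+k,\quad h_n:=1+k_n,\quad V_n:=\mu_n/h_n.
\]
Assume that
\begin{itemize}
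\item[(i)] $\mu_n(x)\,\dd x\to\mu$ weakly, and $k_n\to k$ in $L^q$;
\item[(ii)] either $k_n\le k$ for all $n$, or $d\le3$.\hfill$\Diamond$
\end{itemize}
\end{hypothesis}

Then $k_n\to k$ also in $L^1$ by \eqref{transl}, hence in $L^2$, and locally uniformly on $D$. For a point in $\R^3$, a potential of a similar quotient form is used in \cite{Na}.

\begin{lemma}[\textbf{Mollified sources}]\label{L.moll}
For each source measure, Hypothesis \ref{H} can be satisfied with smooth $\mu_n$.
\end{lemma}

\begin{proof}
Let $\rho_n$ be a smooth radial probability density supported in the ball of radius $1/n$, and $c_n:=\int\rho_n(y)\,\e^{\sqrt\lambda\,y_1}\dd y$. Then $c_n\to1$. Since $(\Delta-\lambda)k\le0$, the mean value inequality for $\Delta-\lambda$ gives $k*\rho_n\le c_nk$. Take $\mu_n:=c_n^{-1}\mu*\rho_n$, so that $k_n=c_n^{-1}k*\rho_n$.
\end{proof}

Let $S^n_t:=\e^{t(\Delta+V_n)}$. From $\Delta k_n=\lambda k_n-\mu_n$ we get
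\[
(\Delta+V_n)h_n=\lambda k_n,\qquad(\Delta+V_n)k_n=\lambda k_n-V_n.
\]
Consequently,
\begin{equation}\label{super}
S^n_tk_n\le\e^{\lambda t}k_n,\qquad S^n_th_n=h_n+\lambda\int_0^tS^n_sk_n\,\dd s\le1+\e^{\lambda t}k_n\le\e^{\lambda t}h_n.
\end{equation}

\subsection{The semigroup $S$}

Define a quadratic form in $L^2(\R^d)$ by
\begin{equation}\label{form}
\Q(hf):=\int h^2|\nabla f|^2+\lambda\int hf^2,
\end{equation}
on all $hf\in L^2$ with $f\in H^1(\R^d)$ and $h\nabla f\in L^2$. It is densely defined because $h\in L^2_{\rm loc}$, and closed because $h\ge1$. Let $\lambda-H$ be the associated self-adjoint operator, and $S_t:=\e^{tH}$. Define $\Q_n$ in the same way with $h_n$. As $(\lambda-\Delta-V_n)h_n=\lambda$, an integration by parts shows that $\Q_n$ is the form of $\lambda-\Delta-V_n$.

\begin{lemma}[\textbf{A core}]\label{L.core}
If $d\le3$, then $h\,\mathcal C^\infty_{\rm c}(\R^d)$ is a core for $\Q$.
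\end{lemma}

\begin{proof}
Let $\rho_\varepsilon$, $\varepsilon\le1$, be standard radial mollifiers. We have $G^2*\rho_\varepsilon\le CG^2$. Indeed, for $|x|\ge2\varepsilon$ use that $G(x-y)\le CG(x)$ if $|y|\le\varepsilon$. For $|x|<2\varepsilon$ use that $\varepsilon^{-d}\int_{|y|\le3\varepsilon}G^2\le CG^2(x)$, which holds as $d\le3$. Minkowski's inequality now gives $h^2*\rho_\varepsilon\le Ch^2$. By Jensen's inequality, convolution with $\rho_\varepsilon$ is therefore bounded on $L^2(h^2\dd x)$, uniformly in $\varepsilon$. It converges to the identity on $\mathcal C_{\rm c}(\R^d)$, hence on the whole space. Apply this to $f$ and $\nabla f$, after cutting off $f$ at infinity.
\end{proof}

\begin{prop}[\textbf{Convergence of the linear flows}]\label{P.lin}
$S^n_t\to S_t$ strongly in $L^2$, for each $t\ge0$.
\end{prop}

\begin{proof}
By Mosco's theorem \cite[Corollary 2.6.1]{Mo}, it suffices to verify the following two statements.

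\step{1}{If $w_n\to w$ weakly in $L^2$, then $\Q(w)\le\liminf\Q_n(w_n)$}
We may pass to a subsequence on which $\Q_n(w_n)$ has a finite limit. Then $f_n:=w_n/h_n$ is bounded in $H^1$, and we may assume that it has a weak limit $f$ there. The sequences $h_nf_n$, $h_n\nabla f_n$ and $h_n^{1/2}f_n$ are bounded in $L^2$. Since $h_n\to h$ in $L^2_{\rm loc}$, they converge weakly to $hf$, $h\nabla f$ and $h^{1/2}f$. The claim follows by lower semicontinuity of the norm.

\step{2}{Each $w=hf$ in the form domain is a strong limit of some $w_n$ with $\limsup\Q_n(w_n)\le\Q(w)$}
If $h_n\le h$, take $w_n=h_nf$. The same choice works whenever $f\in\mathcal C_{\rm c}^\infty(\R^d)$. For $d\le3$, conclude by Lemma \ref{L.core} and a diagonal argument.
\end{proof}

In particular, $S$ is positivity preserving, $S_t\ge P_t$, and $S_tk\le\e^{\lambda t}k$. For $w\in\mathcal C_{\rm c}^\infty(D)$ and large $n$ we have $S^n_tw=w+\int_0^tS^n_s\Delta w\,\dd s$. Passing to the limit shows that $H$ extends the Laplacian on $\mathcal C_{\rm c}^\infty(D)$.

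The next lemma is where the assumption $k\in L^q$ enters.

\begin{lemma}[\textbf{Singular integrands}]\label{L.pair}
Let $g\in\mathcal C_{\rm c}^+(D)$. If $0\le F_n\le Ch_n^{1+\beta}$ and $F_n\to F$ a.e., then $\la F_n,S^n_tg\ra\to\la F,S_tg\ra$. These numbers are bounded uniformly in $n$ and locally uniformly in $t$.
\end{lemma}

\begin{proof}
For large $n$ we have $g\le Ck_n$. By \eqref{super},
\[
F_n\,S^n_tg\le C\e^{\lambda t}h_n^{1+\beta}k_n\le C\e^{\lambda t}(k_n+k_n^q).
\]
The right side converges in $L^1$. Now use Proposition \ref{P.lin} and the generalized dominated convergence theorem.
\end{proof}

\begin{cor}[\textbf{The source is felt}]\label{C.felt}
We have $S\ne P$. For fixed $\lambda$, the semigroup $S$ determines $\mu$.
\end{cor}

\begin{proof}
By symmetry and Lemma \ref{L.pair}, the identity in \eqref{super} passes to the limit:
\begin{equation}\label{Sh}
S_th=h+\lambda\int_0^tS_sk\,\dd s.
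\end{equation}
The right side is at least $h+\lambda\int_0^tP_sk\,\dd s=P_th+\int_0^tP_s\mu\,\dd s$, which exceeds $P_th$. If another source measure $\mu'$ gives the same $S$, then \eqref{Sh} shows that $w:=G\mu-G\mu'\in L^2$ satisfies $Hw=\lambda w$. Thus $\Q(w)=0$, and $w=0$ by \eqref{form}.
\end{proof}

\section{Analysis of the log-Laplace equation}\label{S.LL}

We show that \eqref{mild} is well posed and is the limit of the equations \eqref{LL} with rates $V_n$. Existence comes from compactness, and uniqueness from an estimate in $L^1(k\,\dd x)$.

\subsection{Preliminaries and purpose}

Let $\Phi$ be the set of continuous functions $\varphi$ on $D$ with $0\le\varphi\le Ch$ for some $C$. A sequence $\varphi_n$ of bounded Borel functions on $\R^d$ is said to \emph{approximate} $\varphi\in\Phi$ if the $\varphi_n$ are continuous on $D$, converge to $\varphi$ locally uniformly there, and satisfy $0\le\varphi_n\le Ch_n$ with one constant $C$. For example, one can take $\varphi_n=(\varphi\wedge Ch_n)\mathbf 1_D$. Let $U^n_t\varphi_n$ be the solution of \eqref{u} with $V=V_n$ and data $(\varphi_n,0)$.

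\begin{theorem}[\textbf{Well-posedness}]\label{T.well}
For $\varphi\in\Phi$, equation \eqref{mild} has a unique solution $v(t)=U_t\varphi$ which is continuous on $[0,\infty)\times D$ and satisfies $0\le v\le C_Th$ on each interval $[0,T]$. It solves $\partial_tv=\Delta v-v^{1+\beta}$ on $(0,\infty)\times D$. Moreover:
\begin{itemize}
\item[\rm(a)] If $\varphi_n$ approximates $\varphi$, then $U^n_t\varphi_n\to U_t\varphi$ locally uniformly on $[0,\infty)\times D$.
\item[\rm(b)] $U$ is a semigroup of monotone, subadditive maps of $\Phi$. If $\varphi\le Ch$, then $U_t\varphi\le C\e^{\lambda t}h$.
\item[\rm(c)] If $\varphi_j\in\Phi$ and $\varphi_j\downarrow0$ on $D$, then $U_t\varphi_j\downarrow0$ on $D$.
\end{itemize}
\end{theorem}

\subsection{Uniqueness of solutions}

\begin{lemma}[\textbf{Uniqueness}]\label{L.uniq}
Two measurable solutions of \eqref{mild} on $[0,T]$ with $0\le v_1,v_2\le Ch$ agree a.e., for each $t$.
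\end{lemma}

\begin{proof}
Since $S_tk\le\e^{\lambda t}k$ and $S_t$ is symmetric, $S$ extends to a strongly continuous semigroup on $L^1(k\,\dd x)$ with $\|S_t\|\le\e^{\lambda t}$. This space contains $h^{1+\beta}$. The difference $w:=v_1-v_2$ satisfies $w(t)=-\int_0^tS_{t-s}(bw)(s)\,\dd s$, with $0\le b\le Ch^\beta$. By variation of constants, for each $N>0$,
\[
w(t)=\int_0^t\e^{-N(t-s)}S_{t-s}\big((N-b)w\big)(s)\,\dd s.
\]
Now $|N-b|\le N+b\mathbf 1_{\{b>N\}}$. So $m(t):=\int|w(t)|\,k$ satisfies
\[
m(t)\le\int_0^t\e^{(\lambda-N)(t-s)}\big(Nm(s)+r_N\big)\dd s,\qquad r_N:=C\int_{\{Ch^\beta>N\}}h^{1+\beta}k.
\]
Gronwall's inequality gives $m(t)\le t\,\e^{\lambda t}r_N$, and $r_N\to0$ as $N\to\infty$.
\end{proof}

\subsection{Existence of solutions}

\begin{proof}[Proof of Theorem \ref{T.well}]
Let $\varphi_n$ approximate $\varphi$, and put $v_n(t):=U^n_t\varphi_n$. By \eqref{super},
\[
0\le v_n(t)\le S^n_t\varphi_n\le C\e^{\lambda t}h_n.
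\]
On any compact subset of $D$, the rates $V_n$ eventually vanish. By (R), each subsequence therefore has a further subsequence converging locally uniformly on $[0,\infty)\times D$. The limit $v$ solves the differential equation in $D$, and $v(t)\le C\e^{\lambda t}h$. For $g\in\mathcal C_{\rm c}^+(D)$, Duhamel's formula and symmetry give
\[
\la v_n(t),g\ra+\int_0^t\la v_n^{1+\beta}(s),S^n_{t-s}g\ra\,\dd s=\la\varphi_n,S^n_tg\ra.
\]
Lemma \ref{L.pair} lets us pass to the limit, so $v$ solves \eqref{mild}. By Lemma \ref{L.uniq} the whole sequence converges. This proves existence, uniqueness and (a).

The $U^n_t$ are monotone and subadditive, hence so is $U_t$. By (a), $U^n_s\varphi_n$ approximates $U_s\varphi$. A second use of (a) gives the semigroup property, and (b) follows.

In (c), we have $\la U_t\varphi_j,g\ra\le\la\varphi_j,S_tg\ra\to0$, since $hS_tg\le Chk$ is integrable. By Dini's theorem and (R), the $U_t\varphi_j$ are locally equicontinuous. So they tend to zero everywhere on $D$.
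\end{proof}

\section{Construction of $X^\mu$}\label{S.X}

The process is now obtained as the limit of the $X^n$. Its state space $\M_h$ consists of the measures $\nu$ on $D$ with $\la\nu,h\ra<\infty$. We regard them as finite measures on $\R^d$.

\begin{theorem}[\textbf{Existence of $X^\mu$}]\label{T.X}
There is an $\M_h$--valued Markov process $X=X^\mu$, unique in law, with
\begin{equation}\label{Lap}
\E_\nu\,\e^{-\la X_t,\varphi\ra}=\e^{-\la\nu,U_t\varphi\ra},\qquad\nu\in\M_h,\quad\varphi\in\Phi.
\end{equation}
Its mean is given by $\E_{\delta_x}\la X_t,\varphi\ra=S_t\varphi(x)$ for a.e.\ $x$. The regularization $V_n$ is non-explosive, and $X^n\to X^\mu$ for each initial state in $\M_{\rm c}$. For fixed $\lambda$, the processes $X^\mu$ differ from each other and from $X[0]$.
\end{theorem}

\begin{proof}
\step{1}{One time}
Let $\nu\in\M_{\rm c}$. By \eqref{super}, $\E_\nu\la X^n_s,1\ra\le\e^{\lambda s}\la\nu,h_n\ra$, which is bounded in $n$. This proves non-explosion. For each bounded continuous $\varphi\ge0$ on $\R^d$, Theorem \ref{T.well}(a) gives
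\[
\E_\nu\,\e^{-\la X^n_t,\varphi\ra}\longrightarrow\e^{-\la\nu,U_t\varphi\ra}.
\]
Theorem \ref{T.well}(c), with $\varphi_j(x)=(|x|-j)_+\wedge1$, shows that no mass escapes to infinity. So $X^n_t$ converges in law to a finite random measure $X_t$ on $\R^d$. The same statement with $\varphi_j(x)=(1-j\operatorname{dist}(x,K))_+$ shows that $X_t(K)=0$ a.s.

Given $\varphi\in\Phi$, choose $\varphi_j\in\mathcal C_{\rm c}^+(D)$ increasing to $\varphi$. Then
\[
0\le U_t\varphi-U_t\varphi_j\le U_t(\varphi-\varphi_j)\downarrow0,
\]
so \eqref{Lap} holds for $\varphi$. Taking $\varphi=\varepsilon h$ and letting $\varepsilon\downarrow0$, we get $\E_\nu\la X_t,h\ra\le\e^{\lambda t}\la\nu,h\ra$. In particular, $X_t\in\M_h$.

\step{2}{The Markov process}
A general $\nu\in\M_h$ is a countable sum of elements of $\M_{\rm c}$. Adding independent random measures from 1$^\circ$ gives an $\M_h$--valued $X_t$ satisfying \eqref{Lap}. Its law is measurable in $\nu$ by a monotone class argument. The semigroup property of $U$ on $\Phi$ is the Chapman--Kolmogorov equation.

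For $t_1<\dots<t_m$, the joint log-Laplace functional of $X^n$ is
\[
\big\la\nu,\;U^n_{t_1}\big(\varphi_1+U^n_{t_2-t_1}(\varphi_2+\cdots)\big)\big\ra.
\]
If $\nu\in\M_{\rm c}$, it converges to that of $X$ by repeated use of Theorem \ref{T.well}(a).

\step{3}{The mean}
By \eqref{Lap}, $\E_{\delta_x}\la X_t,\varphi\ra=\lim_{\varepsilon\downarrow0}\varepsilon^{-1}U_t(\varepsilon\varphi)(x)$. By \eqref{mild},
\[
0\le S_t\varphi-\varepsilon^{-1}U_t(\varepsilon\varphi)\le C\varepsilon^\beta\int_0^tS_sh^{1+\beta}\,\dd s.
\]
The last integral lies in $L^1(k\,\dd x)$, so it is finite a.e. This gives the mean formula. The last assertion follows from Corollary \ref{C.felt}.
\end{proof}

Together with (C1) and Lemma \ref{L.moll}, this shows that condition (a) of Theorem \ref{T.main} implies (b), (c) and the final statement there.

\begin{remark}[\textbf{The point source}]\label{R.point}
Let $K=\{0\}$ and $\mu=m\delta_0$ with $m>0$, where $d=2$, or $d=3$ and $\beta<1$. Being a self-adjoint extension other than $\Delta$, the operator $H$ is one of the $\Delta^{(\alpha)}$, $\alpha\in\R$ \cite[Chapters I.1, I.5]{AGHH}. If $\zeta\in\mathcal C_{\rm c}^\infty$ equals one near $0$, then \eqref{form} shows that $\zeta h$ is in the domain of $H$. So $\alpha$ is read off from the expansion of $h$ at $0$. For $d=3$,
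\[
h(x)=m\Big(\frac1{4\pi|x|}+\alpha\Big)+o(1),\qquad\alpha=\frac1m-\frac{\sqrt\lambda}{4\pi}.
\]
For $d=2$, a logarithm replaces the square root. In both cases every $\alpha$ occurs for some $m$ and $\lambda$. For $\varphi\in\mathcal C_{\rm c}^+(D)$, the solution of \eqref{mild} found in \cite{FM} is at most $S_t\varphi\le C\e^{\lambda t}h$. By Lemma \ref{L.uniq}, the process of \cite{FM} is therefore $X^{m\delta_0}$.\hfill$\Diamond$
\end{remark}

\section{Sets of zero capacity}\label{S.zero}

Hypothesis \ref{H} is now dropped. The difficulty is that $\Delta+V_n$ need not be bounded above uniformly in $n$, so the usual energy estimate is not available. We first show that the nonlinear equation itself supplies a bound on $\Delta+V$ (Lemma \ref{L.form}). This yields an $L^q$ estimate, and then (C2) removes the singularity on $K$.

\subsection{Estimates which do not depend on the rate}

In this subsection $V$ is any bounded Borel function with compact support, and
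\[
\mathcal E_V(g):=\int\big(Vg^2-|\nabla g|^2\big),\qquad\omega(x):=\exp\big(-\sqrt{1+|x|^2}\,\big).
\]
Note that $|\nabla\omega|\le\omega$ and $|\Delta(\omega^2)|\le C\omega^2$. Solutions of \eqref{u} with constant data have bounded gradient on finite time intervals. Their derivatives $\partial_tu$ and $\nabla^2u$ are uniformly locally square integrable. This justifies the calculations below.

The next proof uses the test function $g^2/u$, as Cabr\'e and Martel \cite{CM} do for linear heat equations with singular potentials.

\begin{lemma}[\textbf{A bound on $\Delta+V$}]\label{L.form}
Let $u$ solve \eqref{u} with data $(0,\theta)$, where $\theta>0$. Then for $\tau>0$ and $g\in H^1(\R^d)$,
\begin{equation}\label{formbound}
\mathcal E_V(g)\le\int g^2\Big(u^\beta(\tau)+\frac2\tau\log\frac{u(\tau)}{\theta\tau}\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{occ}, $u$ increases in $t$. By comparison, $ct\le u(t)\le Ct$ on $[0,\tau]$, with constants depending on $V$. So it suffices to consider $g\in\mathcal C_{\rm c}^\infty(\R^d)$. Completing the square,
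\[
\int g^2\,\frac{\Delta u}u=\int\Big(g^2\frac{|\nabla u|^2}{u^2}-2g\nabla g\cdot\frac{\nabla u}u\Big)\ge-\int|\nabla g|^2.
\]
Hence, for a.e.\ $t$,
\[
\mathcal E_V(g)\le\int g^2\Big(\partial_t\log u+u^\beta-\frac\theta u\Big).
\]
Multiply by $t$ and integrate over $(0,\tau)$. After an integration by parts in $t$, and using monotonicity for the term $u^\beta$, we obtain
\[
\frac{\tau^2}2\,\mathcal E_V(g)\le\int g^2\Big[\tau\log u(\tau)+\frac{\tau^2}2u^\beta(\tau)+\int_0^\tau\Big(-\log u-\frac{\theta t}u\Big)\dd t\Big].
\]
For all $u>0$ we have $-\log u-\theta t/u\le-\log(\theta t)-1$. The integral of this bound over $(0,\tau)$ is $-\tau\log(\theta\tau)$, which gives \eqref{formbound}.
\end{proof}

\begin{lemma}[\textbf{Energy estimate}]\label{L.energy}
Let $u_1$ and $u_2$ solve \eqref{u} with data $(1,2)$ and $(0,1)$, respectively. For $M>1$ and $\tau,T>0$,
\[
\int_0^T\dd t\int\omega^2\,\big(u_1(t)-Mu_2(t+\tau)\big)_+^{\,q}\le C(d,\beta,M,\tau,T).
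\]
The constant does not depend on $V$.
\end{lemma}

\begin{proof}
Put $W(t):=Mu_2(t+\tau)$ and $y:=(u_1-W)_+$. Since $M>1$,
\[
\partial_tW\ge(\Delta+V)W-W^{1+\beta}.
\]
Subtract this from the equation for $u_1$, multiply by $\omega^2y$, and integrate. Because $\int\nabla(\omega^2y)\cdot\nabla y=\int|\nabla(\omega y)|^2-\int y^2|\nabla\omega|^2$, we get
\begin{equation}\label{en}
\frac12\frac{\dd}{\dd t}\int\omega^2y^2\le\mathcal E_V(\omega y)+\int\omega^2(y^2+2y)-\int\omega^2y\,\big(u_1^{1+\beta}-W^{1+\beta}\big).
\end{equation}
Choose $\varepsilon\in(0,1)$ with $(1-\varepsilon)M^\beta>1$. Where $y>0$ we have $u_1=W+y$, and so
\[
u_1^{1+\beta}-W^{1+\beta}\ge y\,u_1^\beta\ge(1-\varepsilon)\,yW^\beta+\varepsilon y^{1+\beta}.
\]
There is a constant $C=C(\beta,M,\tau)$ such that
\[
z^\beta+\frac2\tau\log\frac z\tau\le(1-\varepsilon)M^\beta z^\beta+C,\qquad z>0.
\]
Since $W(t)\ge Mu_2(\tau)$, Lemma \ref{L.form} therefore gives
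\[
\mathcal E_V(\omega y)\le\int\omega^2y^2\big((1-\varepsilon)W^\beta+C\big).
\]
Insert both estimates in \eqref{en}. The terms containing $W^\beta$ cancel, and
\[
\frac12\frac{\dd}{\dd t}\int\omega^2y^2+\varepsilon\int\omega^2y^q\le(C+2)\int\omega^2y^2+\int\omega^2.
\]
As $y(0)\le1$, Gronwall's inequality finishes the proof.
\end{proof}

\subsection{Removing the singularity}

The following is the standard cut-off argument for removable sets, as in \cite{BP}.

\begin{lemma}[\textbf{Removability}]\label{L.rem}
Suppose $C_{2,p}(K)=0$. Let $y\ge0$ vanish for $t<0$, and satisfy $\partial_ty\le\Delta y$ in the sense of distributions on $(-\infty,T)\times D$. If $\int_0^T\!\int\omega^2y^q<\infty$, then $y=0$ a.e.
\end{lemma}

\begin{proof}
By H\"older's inequality, $\omega^2y$ is integrable. So we may test with $\zeta(t)(1-\chi_j)\omega^2$, where $0\le\zeta\in\mathcal C_{\rm c}^\infty(-\infty,T)$ and the $\chi_j$ are those of (C2). The functions $\chi_j\omega^2$ tend to zero in $W^{2,p}$ and have supports in a fixed compact set, on which $y$ is in $L^q$. Letting $j\to\infty$ gives
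\[
\frac{\dd}{\dd t}\int\omega^2y\le\int y\,\Delta(\omega^2)\le C\int\omega^2y
\]
in the sense of distributions on $(-\infty,T)$. Since $\int\omega^2y$ vanishes for $t<0$, it vanishes a.e.
\end{proof}

\subsection{All or nothing}\label{SS.all}

We separate the descendants of the extra births from the rest of the population. Write $V_n=V_n^+-V_n^-$, and let $\bar X^n:=X[-V_n^-]$ start from $\nu$. Given $\bar X^n$, let $Y^n$ be the superprocess with rate $V_n$ which starts from zero and has immigration measure $V_n^+(x)\,\bar X^n_s(\dd x)\,\dd s$.

Let $u$ solve \eqref{u} with $V=V_n$. Given $\bar X^n$, the log-Laplace transform of $\la Y^n_t,\varphi\ra+\theta\int_0^t\la Y^n_s,1\ra\,\dd s$ is $\int_0^t\la\bar X^n_s,V_n^+u(t-s)\ra\,\dd s$. The unconditional one is therefore $\la\nu,a(t)\ra$, where
\begin{equation}\label{a}
\partial_ta=\Delta a-V_n^-a-a^{1+\beta}+V_n^+u,\qquad a(0)=0.
\end{equation}
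The function $u$ solves the same equation, with initial value $\varphi$ and the additional source $\theta$. By comparison,
\begin{equation}\label{au}
0\le a(t)\le u(t)\le a(t)+\|\varphi\|_\infty+\theta t.
\end{equation}
The same calculation, with equal test functions on both components, shows that $\bar X^n+Y^n$ is a version of $X^n$.

\begin{theorem}[\textbf{All or nothing}]\label{T.all}
Suppose $C_{2,p}(K)=0$. Let $V_n$ be any regularization, $\nu\in\M_{\rm c}$ and $t>0$. Put $O^n_t:=\int_0^t\la Y^n_s,1\ra\,\dd s$. Then, for all $\varepsilon>0$ and $L<\infty$,
\begin{equation}\label{aon}
\mathbf P_\nu\big(O^n_t\le L,\ \ O^n_t+\la Y^n_t,1\ra>\varepsilon\big)\longrightarrow0.
\end{equation}
In particular, every non-explosive regularization is trivial.
\end{theorem}

\begin{proof}
Let $u^n_1,u^n_2$ be as in Lemma \ref{L.energy} with $V=V_n$, and let $a^n_1\ge a^n_2$ be the corresponding solutions of \eqref{a}. Then
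\[
\e^{-\la\nu,a^n_2(t)\ra}-\e^{-\la\nu,a^n_1(t)\ra}=\E_\nu\Big[\e^{-O^n_t}\big(1-\e^{-O^n_t-\la Y^n_t,1\ra}\big)\Big].
\]
The right side is at least $\e^{-L}(1-\e^{-\varepsilon})$ times the probability in \eqref{aon}. So it suffices to show that $a^n_1-a^n_2\to0$ locally uniformly on $[0,\infty)\times D$.

\step{1}{Compactness}
Outside $K_{\delta_n}$, the $a^n_i$ solve $\partial_ta=\Delta a-a^{1+\beta}$ with zero initial value. On a ball of center $x_0$ and radius $r$ which misses $K_{\delta_n}$, they lie below the Keller--Osserman supersolution
\[
C(d,\beta)\,r^{2/\beta}\big(r^2-|x-x_0|^2\big)^{-2/\beta}.
\]
By (R), each subsequence has a further subsequence along which $a^n_i\to a_i$, $i=1,2$, locally uniformly on $[0,\infty)\times D$. The limits solve the same equation in $D$, and $a_1\ge a_2$. We must show that $a_1\le a_2$.

\step{2}{Comparison}
Fix $M>1$ and $\tau,T>0$. Put
\[
y(s):=\big(a_1(s)-Ma_2(s+\tau)\big)_+\quad\text{for }s\ge0,\qquad y(s):=0\quad\text{for }s<0.
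\]
This function is continuous on $\R\times D$. Where it is positive,
\[
(\partial_s-\Delta)y=-a_1^{1+\beta}(s)+Ma_2^{1+\beta}(s+\tau)\le0.
\]
By Kato's inequality, $y$ is a subsolution of the heat equation on $\R\times D$. Next, \eqref{au} gives
\[
\big(a^n_1(s)-Ma^n_2(s+\tau)\big)_+\le\big(u^n_1(s)-Mu^n_2(s+\tau)\big)_++M(s+\tau).
\]
By Lemma \ref{L.energy} and Fatou's lemma, $\int_0^T\!\int\omega^2y^q<\infty$. Lemma \ref{L.rem} now yields $a_1(s)\le Ma_2(s+\tau)$. Letting $M\downarrow1$ and $\tau\downarrow0$ proves $a_1\le a_2$, and hence \eqref{aon}.

\step{3}{The non-explosive case}
Here $O^n_t$ is tight. By \eqref{aon}, $\la Y^n_t,1\ra\to0$ in probability, for each $t$. Ordinary super-Brownian motion can be realized as $\bar X^n+Z^n$, where $Z^n$ has rate zero and immigration measure $V_n^-(x)\,\bar X^n_s(\dd x)\,\dd s$. By the Feynman--Kac formula, $\E_\nu\la Z^n_t,1\ra$ is at most the $\nu$--integral of the probability that Brownian motion meets $K_{\delta_n}$ by time $t$. This tends to zero because $K$ is polar. Hence $X^n\to X[0]$.
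\end{proof}

\begin{remark}[\textbf{Both alternatives occur}]
Suppose that $X[0]$ hits $K$, that is, $C_{2,1+1/\beta}(K)>0$. Then, for some $\nu$ and $t$, there is an event of positive probability on which $\int_0^{t/2}X_s[0](K_\delta)\,\dd s>0$ for all $\delta$. Take $V_n=b_n\mathbf 1_{K_{1/n}}$, with constants $b_n$ growing fast enough. On this event the mass immigrating before time $t/2$ tends to infinity in probability, and so does $O^n_t$. Thus sets of codimension between $2+2/(1+\beta)$ and $2+2/\beta$ can influence the process, but only by making it explode.\hfill$\Diamond$
\end{remark}

\subsection{Completion of the proof of Theorem \ref{T.main}}

Theorem \ref{T.all} shows that (b) implies (a). It remains to show that (c) fails if $C_{2,p}(K)=0$. Let $H\le\Lambda$, with $\Lambda\ge0$, have all the properties in (c) except possibly $H\ne\Delta$. Let $v\ge0$ solve \eqref{mild}, and put
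\[
F_N:=(v^{1+\beta}\wedge N)\mathbf 1_{\{|x|\le N\}},\qquad v_N(t):=S_t\varphi-\int_0^tS_{t-s}F_N(s)\,\dd s.
\]
Then $S_t\varphi\ge v_N(t)\downarrow v(t)\ge0$. Since $F_N\in L^2((0,T)\times\R^d)$, the function $v_N$ is a strong solution of $\partial_tv_N=Hv_N-F_N$. Pairing with $v_N$ gives
\[
2\int_0^T\la F_N,v\ra\,\dd t\le2\int_0^T\la F_N,v_N\ra\,\dd t\le\|\varphi\|_2^2+2\Lambda\int_0^T\|S_t\varphi\|_2^2\,\dd t.
\]
By monotone convergence, $v\in L^q((0,T)\times\R^d)$.

As $H$ extends the Laplacian on $\mathcal C_{\rm c}^\infty(D)$, the function $v_N-P_t\varphi$, extended by zero to $t<0$, is a subsolution of the heat equation on $(-\infty,T)\times D$. The same then holds for the limit $v-P_t\varphi$ and for its positive part. Lemma \ref{L.rem} gives $v\le P_t\varphi$. Apply this with $\varepsilon\varphi$ in place of $\varphi$, and insert it in \eqref{mild}:
\[
S_t\varphi\le P_t\varphi+\varepsilon^\beta\int_0^tS_{t-s}\big((P_s\varphi)^{1+\beta}\big)\,\dd s.
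\]
The integral belongs to $L^2$, so $0\le S_t\varphi\le P_t\varphi$. Now $P_t\varphi-S_t\varphi$ is a bounded non-negative solution of the heat equation in $D$ with zero initial value. It vanishes, again by Lemma \ref{L.rem}. Since the functions $\varphi$ span a dense subspace of $L^2$, we conclude that $H=\Delta$.\qed

\section{Universality in two and three dimensions}\label{S.univ}

In this section $d=2$, or $d=3$ and $\beta<1$. Then $G\in L^q$, so every finite measure $\mu\ne0$ on $K$ is a source measure. We put $X^0:=X[0]$. The rates in Hypothesis \ref{H} look special, but we will see that here they are the general case.

\begin{theorem}[\textbf{Universality}]\label{T.univ}
Let $V_n\ge0$ be a regularization of $K$, and let $\Lambda_n$ be the top of the spectrum of $\Delta+V_n$.
\begin{itemize}
\item[\rm(a)] Suppose $\sup_n\Lambda_n<\lambda$. Then the regularization is non-explosive, and the functions
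\[
\mu_n:=V_n\big(1+(\lambda-\Delta-V_n)^{-1}V_n\big)
\]
have bounded integrals. The processes $X^n$ converge, for all initial states in $\M_{\rm c}$, if and only if $\mu_n(x)\,\dd x$ has a weak limit $\mu$. The limit process is then $X^\mu$.
\item[\rm(b)] If $K=\{0\}$ and $\sup_n\Lambda_n=\infty$, the regularization is explosive.
\end{itemize}
\end{theorem}

\begin{proof}
\step{1}{Proof of {\rm(a)}}
Put $R_n:=(\lambda-\Delta-V_n)^{-1}$ and $k_n:=R_nV_n$. Each $k_n$ is non-negative and bounded, and $(\lambda-\Delta)k_n=\mu_n$. So $k_n=G\mu_n$ and $V_n=\mu_n/(1+k_n)$, and \eqref{super} holds.

Fix $g\in\mathcal C_{\rm c}^+(D)$, $g\ne0$. The functions $w_n:=R_ng$ are bounded in $L^2$, and $w_n\ge G(V_nw_n)$. The supports of the $V_n$ lie in a fixed compact set, so $G(V_nw_n)\ge c\int V_nw_n$ on the unit ball. Hence $\int V_nw_n\le C$, and
\[
c\int\mu_n\le\la\mu_n,Gg\ra=\la k_n,g\ra=\la V_n,w_n\ra\le C.
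\]
It follows that $\la\nu,k_n\ra$ is bounded for $\nu\in\M_{\rm c}$, and \eqref{super} gives non-explosion.

Suppose $\mu_n\to\mu$ weakly. If $\mu\ne0$, Hypothesis \ref{H} holds by \eqref{transl}, and Theorem \ref{T.X} applies. If $\mu=0$, write $X^n=X^0+Y^n$ as in Subsection \ref{SS.all}. By \eqref{super},
\[
\E_\nu\la Y^n_t,1\ra=\la\nu,S^n_t1-1\ra\le\e^{\lambda t}\la\nu,k_n\ra\longrightarrow0.
\]
The converse follows because the $\mu_n$ are weakly relatively compact, and different $\mu$ give different processes.

\step{2}{Proof of {\rm(b)}: the flux diverges}
Pass to a subsequence with $\Lambda_n\to\infty$. Fix $\theta\in(0,1]$. Let $u_n$ solve \eqref{u} with $V=V_n$ and data $(0,\theta)$, and put $m_n:=V_nu_n(1)$. We claim that $\int m_n\to\infty$.

Suppose instead that $\int m_n$ is bounded along a subsequence. Since $u_n$ increases in time, Duhamel's formula gives $u_n(1)\le\theta+\e\,G_1m_n$, and $G_1m_n$ is bounded in $L^q$. By Lemma \ref{L.form} and H\"older's inequality,
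\begin{equation}\label{test}
\mathcal E_{V_n}(g)\le C\big(\|g\|_2^2+\|g\|_q^2\big),\qquad g\in H^1\cap L^q,
\end{equation}
with $C$ independent of $n$ and $g$.

Fix $\kappa>0$. For large $n$ there is, by continuity, an $s_n\in(0,1)$ such that the top of the spectrum of $\Delta+s_nV_n$ is $\kappa$. It is an eigenvalue, since the essential spectrum is $(-\infty,0]$. Normalize the positive eigenfunction $g_n$ by $\int s_nV_ng_n=1$. Then $g_n=G_\kappa(s_nV_ng_n)\to G_\kappa$ in $L^2\cap L^q$, by \eqref{transl}. Also $\mathcal E_{V_n}(g_n)\ge\kappa\|g_n\|_2^2$. So \eqref{test} and scaling give
\[
\kappa\le C+C\,\frac{\|G_\kappa\|_q^2}{\|G_\kappa\|_2^2}=C+C'\kappa^{d\beta/(2q)}.
\]
As $d\beta<2q$, this is false for large $\kappa$. The claim follows.

\step{3}{Proof of {\rm(b)}: explosion}
Put $\sigma_n:=m_n/\int m_n$ and $z_n:=\int_0^1P_s\sigma_n\,\dd s$. Then $z_n\le\e\,G_1\sigma_n$, so $\|z_n\|_{1+\beta}$ is bounded by a constant not depending on $\theta$. Let $\varepsilon\in(0,1)$, and let $w_n$ solve
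\[
\partial_tw_n=\Delta w_n-w_n^{1+\beta}+\varepsilon\sigma_n,\qquad w_n(0)=0.
\]
For large $n$ and $t\ge1$ we have $V_nu_n(t)\ge m_n\ge\varepsilon\sigma_n$. Hence $u_n(2)\ge w_n(1)$. Moreover, $w_n(t)\le\varepsilon z_n$ for $t\le1$. For a fixed $g\in\mathcal C_{\rm c}^+(D)$, $g\ne0$, Duhamel's formula therefore gives
\[
\la u_n(2),g\ra\ge\varepsilon\la z_n,g\ra-\varepsilon^{1+\beta}\|g\|_\infty\|z_n\|_{1+\beta}^{1+\beta}.
\]
Here $\la z_n,g\ra\to\int_0^1P_sg(0)\,\dd s>0$. Choosing $\varepsilon$ small, we find $\liminf_n\la u_n(2),g\ra\ge c>0$, with $c$ independent of $\theta$. By \eqref{occ}, with $\nu=g\,\dd x$,
\[
\limsup_n\E_\nu\exp\Big(-\theta\int_0^2\la X^n_s,1\ra\,\dd s\Big)\le\e^{-c}\qquad\text{for all }\theta\in(0,1].
\]
This is incompatible with tightness.
\end{proof}

For $K=\{0\}$, Theorem \ref{T.univ} and Remark \ref{R.point} show that all subsequential limits of a non-explosive regularization with $V_n\ge0$ are processes of \cite{FM} or ordinary super-Brownian motion, whatever the shape of the $V_n$.

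\begin{remark}[\textbf{Higher resonances}]
In $\R^3$, consider the rates $c_\varepsilon\varepsilon^{-2}\mathbf 1_{\{|x|<\varepsilon\}}$ with $c_\varepsilon\to c$. The operator $\Delta^{(\alpha)}$ arises as a resolvent limit for each of the values $c=(j+\frac12)^2\pi^2$, $j\ge0$. It is asked in \cite{FM} why the other large values of $c$ do not occur, and why the limit does not depend on $j$. For the branching process, the limit does depend on $j$. If $c>\pi^2/4$, the top eigenvalue is of order $\varepsilon^{-2}$, so the process explodes by Theorem \ref{T.univ}(b). This covers all $j\ge1$ as well as the values in between. Among the resonant values, only the first can give a source.\hfill$\Diamond$
\end{remark}

\begin{remark}[\textbf{Open problems}]
We have not studied path regularity of $X^\mu$, nor convergence in path space. Outside the range of this section, Theorem \ref{T.main} decides whether a non-trivial limit exists, but does not list all limits. Finally, our proofs use that the rates do not depend on time. It would be interesting to have a criterion for moving sources, such as the support of a second superprocess.\hfill$\Diamond$
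\end{remark}

\end{document}
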